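\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\V}{\mathbb V}
\newcommand{\cO}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\J}{\mathcal J}
\newcommand{\Jb}{\overline{\mathcal J}}
\newcommand{\s}{\mathfrak S}
\newcommand{\ctop}{c_{\mathrm{top}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Algebraic cohomology of compactified Jacobians]{Fine compactified universal Jacobians with algebraic cohomology}
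\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pagani and Tommasi computed the cohomology of fine compactified universal Jacobians in genus $1$ and showed that its even part is algebraic.

We determine in every genus when the whole rational cohomology of a fine compactified universal Jacobian over $\Mb_{g,n}$ is algebraic. For $g\geq1$ this happens if and only if $g\leq 9$ and $g+n\leq 10$. In all other cases we construct nonzero classes of odd degree.
\end{abstract}
\maketitle

\section{Introduction}

The degree $d$ Jacobians of nonsingular pointed curves form a smooth and proper family $\J^d_{g,n}\to\M_{g,n}$, which can be extended over $\Mb_{g,n}$ in many ways. Following Pagani and Tommasi \cite{PT}, a \emph{fine compactified universal Jacobian} is a nonempty open substack, proper over $\Mb_{g,n}$, of the rigidified stack of simple rank $1$ torsion-free sheaves of degree $d$. It is a nonsingular Deligne--Mumford stack of dimension $4g-3+n$. Examples were constructed in \cite{Cap,KP,Mel}. They were classified in \cite{PT} for $g=1$ and in \cite{PT2,Fav1} in general.

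In genus $1$, Pagani and Tommasi gave a formula for the cohomology and proved that all even classes are algebraic. Odd classes appear exactly when $n\geq10$, so the cohomology is algebraic exactly when $n\leq9$. In higher genus the Hodge structure depends only on $g$ and $n$, by Migliorini--Shende--Viviani \cite{MSV} and Pandharipande--Petersen--Schmitt--Wood \cite{PPSW}. Fava \cite{Fav2} has recently computed the cohomology for $(g,n)=(2,0)$ and $(2,1)$, and shown that it is algebraic. Our main result settles the question of algebraicity for all $g$ and $n$.

\begin{theorem*}[Theorem~\ref{main}]
Let $g\geq1$. The following are equivalent for a fine compactified universal Jacobian over $\Mb_{g,n}$:
\begin{enumerate}
\item its rational cohomology is spanned by classes of algebraic cycles;
\item its Hodge numbers $h^{p,q}$ vanish for $p\neq q$;
\item its odd cohomology vanishes;
\item $g\leq9$ and $g+n\leq10$.
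\end{enumerate}
\end{theorem*}

(There is no assumption on the degree, and the compactification need not be projective or defined by a polarisation.)

The closest results in higher genus concern $\Mb_{g,n}$ itself \cite{CL,CLP,BIKL}. Applied to $\Mb_{g,n+g}$, they can be used to treat some of our cases in low genus, but the $g$ additional markings soon lead out of the known range. For universal abelian varieties, a classification of a similar kind is due to Canning--Petersen--Ta\"ibi \cite{CPT}.

Our proof of algebraicity follows the strategy of Canning--Larson \cite{CL} and Canning--Larson--Payne \cite{CLP}: one studies the pure cohomology of each stratum through projective models on which points impose independent conditions. In Section~\ref{s:open} we adapt this to Jacobians, and we supplement it in genus $5$, $7$ and $9$, where independence fails. Many boundary strata do carry nonalgebraic classes. In Section~\ref{s:boundary} we show that these only contribute above the middle degree of the intersection cohomology of $\Mb_{g,n}$, where the hard Lefschetz theorem disposes of them.

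In Section~\ref{s:odd} we construct odd classes. The idea of transporting the weight $12$ cusp form to higher genus through the boundary goes back to Pikaart \cite{Pik}. To reach the sharp bound we use components of the compactified Jacobian over curves with elliptic bridges. The pair $(10,0)$ is exceptional. There the odd class comes from the K3 divisor of Farkas--Popa \cite{FP}, whose relevance to the universal Jacobian was shown by Farkas--Verra \cite{FV}.

\subsection{Notation}
We work over $\mathbb C$, with rational coefficients. Our stacks are quotients of algebraic spaces of finite type by linear algebraic groups, with homology and cycles defined as in \cite{EG}. Results on mixed Hodge modules \cite{Sai} are applied to Deligne--Mumford stacks through their coarse spaces. The local system of first cohomology groups of a family of nonsingular curves is denoted by $\V$. A \emph{constituent} of a representation of $\s_m$ is an irreducible summand, and its \emph{rows} are those of its Young diagram. A constituent with $\ell$ rows is spanned by vectors each of which is alternating in some $\ell$ indices, and contains no nonzero vector that is alternating in $\ell+1$ indices.

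\section{Pure cohomology of universal Jacobians}

In this section we collect the general tools and reduce the problem to a single compactification.

\subsection{Some general results on pure homology}
Let $P_j(Z)=W_{-j}H_j^{BM}(Z)$ be the \emph{pure homology} of a stack $Z$, and let $T_j(Z)$ be its quotient by the classes of algebraic cycles. If $Z$ is nonsingular, we identify $P(Z)$ with $\bigoplus_kW_kH^k(Z)$. We call $Z$ \emph{good} if $T(Z)=0$. The following facts are compatible with finite group actions, and will often be used without reference.

\begin{lemma}\label{formal}\leavevmode
\begin{enumerate}
\item If $Z'\subset Z$ is closed, then $P(Z')\to P(Z)\to P(Z\setminus Z')\to0$ is exact, and so is the corresponding sequence for $T$.
\item A proper surjection induces surjections on $P$ and $T$.
\item The K\"unneth formula holds for $P$. The usual formulas for affine bundles and Grassmann bundles hold for $P$ and $T$.
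\item Let $Z'\to Z$ be a torsor under a connected linear algebraic group $G$. Then pull-back $T_j(Z)\to T_{j+2\dim G}(Z')$ is surjective, and $T_j(Z)$ has a finite filtration whose graded pieces are quotients of sums of groups $T_{j'+2\dim G}(Z')$ with $j'\geq j$. In particular, the quotient of a good stack by any linear algebraic group is good.
\item Let $Z\subset Y$ be locally closed, with $Z$ and $Y$ nonsingular. For $x\in P(Z)$, the class $\ctop(N_{Z/Y})\,x$ is the restriction of a pure class on $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1)--(3) are standard consequences of the theory of weights \cite{Del} and of the corresponding facts for cycles. By (1), the pure homology of a $\mathbb G_m$-torsor is that of the base modulo the first Chern class. Passing through the flag bundle, we see that in (4) the group $P(Z')$ is the quotient of $P(Z)$ by the characteristic classes of positive degree. These are algebraic, which gives the filtration. Disconnected groups are handled by (2). For (5), push $x$ forward to an open subset of $Y$ in which $Z$ is closed, and extend it by (1).
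\end{proof}

\subsection{The base degree}
The map $L\mapsto L^{2h-2+m}\otimes\omega(\sum q_i)^{-d}$ identifies the cohomology of $\J^d_{h,m}$ with that of $\J^0_{h,m}$, respecting algebraic classes and the action of $\s_m$. We therefore often omit $d$. The eigenspaces of the multiplication maps give a decomposition
\[
H^k(\J_{h,m})=\bigoplus_{i+p=k}H^i(\M_{h,m},\textstyle\bigwedge^p\V),
\]
which is inherited by $P$ and $T$. We call $i$ the \emph{base degree}, and write $P^i$ and $T^i$ for the parts of base degree $i$.

Let $\mathcal C\to B$ be the universal curve over $B=\M_h$, or over $B=\M_{1,1}$ if $h=1$. By the Leray and K\"unneth formulas, $H^i(\mathcal C^m,\bigwedge^p\V)$ has a filtration whose graded pieces are, up to Tate twist, induced from the representations
\begin{equation}\label{kunneth}
H^j(B,\mathbb S_\nu\V\otimes\textstyle\bigwedge^p\V)\otimes[\nu^T],\qquad |\nu|=m_1,\quad i=j+m_1+2m_2,
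\end{equation}
of $\s_{m_0}\times\s_{m_1}\times\s_{m_2}\subset\s_m$. Here $\mathbb S_\nu$ is a Schur functor, and only $\s_{m_1}$ acts nontrivially, through the transposed diagram $\nu^T$. The resulting constituents have at least $\nu_1$ rows and at most $i+1$ rows.

The pure part of $H^i(\M_{h,m},\bigwedge^p\V)$ is a subquotient of that of $H^i(\mathcal C^m,\bigwedge^p\V)$. Indeed $\M_{h,m}$ is open in $\mathcal C^m$ for $h\geq2$, while $\M_{1,m}$ is open in $\mathcal C^m/\mathcal C$, whose cohomology injects into that of $\mathcal C^m$.

\begin{lemma}\label{rows}\leavevmode
\begin{enumerate}
\item Every constituent of $P^i(\J_{h,m})$ has at most $i+1$ rows.
\item Let $\mathcal E\to\M_{1,1}$ be the universal curve, with origin $o$. Then $T(\mathcal E^N)$ lives in odd cohomological degrees $\geq11$, and its constituents have at least $10$ rows. The same holds for the quotient $\mathcal L_{N,d}$ of the $N$th fibre power of the total space of $\cO(d\cdot o)$, $d>0$, by the group $H^0(\cO(d\cdot o))\rtimes\mathbb G_m$.
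\end{enumerate}
\end{lemma}

\begin{proof}
We have just proved (1) for $h\geq1$, and $P(\M_{0,m})=\Q$. For (2), use \eqref{kunneth} with $p=0$. The terms with $j=0$ are invariants of $\mathrm{SL}_2$, so they are generated by diagonals and zero sections. The pure part of $H^1(\M_{1,1},\Sym^a\V)$ comes from cusp forms of weight $a+2$, so it vanishes unless $a$ is even and $a\geq10$. The last assertion follows from Lemma~\ref{formal}(3),(4).
\end{proof}

\subsection{A convenient compactification}
From now on $\pi\colon\Jb_{g,n}\to\Mb_{g,n}$ denotes the moduli stack of rank $1$ torsion-free sheaves with $\chi=1$ all of whose proper subsheaves have $\chi\leq0$. This is stability for the log canonical polarisation, so $\Jb_{g,n}$ is a projective fine compactified universal Jacobian. The support theorem of \cite{MSV} gives a decomposition in mixed Hodge modules
\begin{equation}\label{support}
R\pi_*\Q\cong\bigoplus_pK_p[-p],
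\end{equation}
where $K_p$ is the intersection complex extending $\bigwedge^p\V$, normalised to begin in degree $0$.

\begin{lemma}\label{transfer}
Every fine compactified universal Jacobian $\pi'\colon\Jb'\to\Mb_{g,n}$ has the same Hodge numbers as $\Jb_{g,n}$. If $\Jb_{g,n}$ is good, so is $\Jb'$.
\end{lemma}

\begin{proof}
The first claim is \cite[Theorem~1.2]{PPSW}, since $\Jb'$ comes from a stability condition by \cite{PT2}. Over $\M_{g,n}$, take the fibre product of the two finite maps to $\J^0_{g,n}$ above. Its closure in $\Jb_{g,n}\times_{\Mb_{g,n}}\Jb'$ and its transpose induce maps $R\pi_*\Q\to R\pi'_*\Q\to R\pi_*\Q$. The composite is an isomorphism over $\M_{g,n}$, hence everywhere by \eqref{support}. So an algebraic correspondence embeds $H^*(\Jb_{g,n})$ in $H^*(\Jb')$, and the dimensions agree.
\end{proof}

\section{Jacobians of nonsingular curves of genus at most \texorpdfstring{$9$}{9}}\label{s:open}

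The aim of this section is to show that a nonalgebraic pure class on $\J_{h,m}$ has a large base degree or is alternating in many markings.

\begin{proposition}\label{open}
Let $h\leq9$, $2h+m\leq19$ and $i+2\lfloor m/2\rfloor\leq25$. If a constituent of $T^i(\J_{h,m})$ has $\ell$ rows, then $i+2\ell\geq28$.
\end{proposition}

The proof is at the end of the section. Until then we fix $h\geq3$ and $m$. For a stack $Z\to\M_h$ we set $\J_m(Z)=Z\times_{\M_h}\J_{h,m}$ and $Z_N=Z\times_{\M_h}\M_{h,N}$. We write $Q=q_1+\dots+q_m$ for the ordered markings.

\begin{definition}
We call $Z$ \emph{tame} if every constituent of $T_j(\J_m(Z))$ with $\ell$ rows satisfies $k+2\ell\geq2h+27$, where $k=2(4h-3+m)-j$.
\end{definition}

If $\J_m(Z)$ is good, then $Z$ is tame. Both properties pass to open substacks, to images of proper surjections and to unions of strata.

\subsection{From line bundles to points}
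We say that $\s_N$-invariant open substacks $U_N\subset Z_N$, for $N\leq m+h$, \emph{cover} $\J_m(Z)$ if the following holds. There is an $\s_m$-invariant stratification of $\J_m(Z)$ in which each stratum receives an equivariant proper surjection from an open substack of
\[
\{(z,Q,D): (z,Q)\in Z_m,\ D\in\Sym^{h'}C_z\},\qquad\text{for some }h'\leq h,
\]
on which the support of $Q+D$ always lies in one of the $U_N$.

\begin{lemma}\label{cover}
Suppose that the $U_N$ cover $\J_m(Z)$. If they are good, so is $\J_m(Z)$. The stack $Z$ is tame if they satisfy
\begin{equation}\label{elliptic}
\begin{gathered}
T_j(U_N)=0\ \text{ for }j>2(2h-2+N)-11,\\
\text{every constituent of $T(U_N)$ has at least $10$ rows.}
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Stratify the triples by the multiplicities of $D$. Suppose that $D$ contains $u$ of the markings and $N'$ further points, $n_s$ of which have multiplicity $s$. This stratum is open in $[U_{m+N'}/\prod_s\s_{n_s}]$, which proves the first claim.

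Let $t$ be the number of nonzero $n_s$. Then $h\geq\deg D\geq u+N'+t-1$. By \eqref{elliptic}, a nonalgebraic class on the stratum has
\[
k\geq4h+9-2N'\geq2h+7+2(u+t).
\]
By Pieri's rule, its constituents under the group $\s_{m-u}$ permuting the other markings have at least $10-u-t$ rows. The same bound then holds for the representation of $\s_m$ given by the orbit of the stratum.
\end{proof}

\begin{lemma}\label{independent}
Let $M$ be a family of line bundles of degree $2h-2+a$ on the curves of $Z$. If $a>m$, the loci $U_N=\{H^1(M(-y_1-\dots-y_N))=0\}$ cover $\J_m(Z)$.
\end{lemma}

\begin{proof}
Put $\eta=M\otimes\omega^{-1}(-Q)$, of degree $s=a-m>0$. For $r\geq0$ let $W_r$ be the closed substack of line bundles $\eta^r(D)$ with $D$ effective of degree $h-rs$. Then $W_0$ is the whole Jacobian of degree $h$, and $W_r$ is empty for large $r$. If $H^1(M(-Q-D))\neq0$, then $\eta^{-1}(D)$ is effective by Serre duality, so $\eta^r(D)\in W_{r+1}$. The strata $W_r\setminus\bigcup_{r'>r}W_{r'}$ therefore have the required property.
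\end{proof}

\begin{lemma}\label{bielliptic}
If $m<2h-2$, the bielliptic locus of $\M_h$ is tame.
\end{lemma}

\begin{proof}
This locus has a finite cover $Z$ parametrising nonsingular curves $y^2+by+c=0$ in the total space of $\cO((h-1)o)$ over an elliptic curve, up to affine changes of $y$. The normal bundle $M$ has degree $4h-4$, and its sections are the variations of $(b,c)$. Hence the stack $U_N$ of Lemma~\ref{independent} is open in an affine bundle over an open substack of $\mathcal L_{N,h-1}$. It has dimension $2h-2+N$, so it satisfies \eqref{elliptic} by Lemma~\ref{rows}.
\end{proof}

\begin{lemma}\label{tetragonal}
Let $Z\subset\M_9$ be the locus of curves with a $g^1_4$ and no $g^2_7$. Then $\J_m(Z)$ is good for $m\leq1$.
\end{lemma}

\begin{proof}
We may replace $Z$ by the stack of pairs $(C,A)$ with $A$ a $g^1_4$, necessarily complete and base point free. By \cite{Sch}, the curve $C$ is a complete intersection of divisors of classes $2H-b_1R$ and $2H-b_2R$ in a bundle $\PP(\mathcal F)\to\PP^1$ with fibre class $R$. Here $H|_C=\omega$, $R|_C=A$ and
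\[
\mathcal F=\textstyle\bigoplus_{i=1}^3\cO(s_i),\quad 0\leq s_1\leq s_2\leq s_3,\quad\sum s_i=6,\quad b_1\geq b_2,\quad b_1+b_2=4.
\]

We claim that $b_1=b_2=2$. We have $s_1\geq1$, since otherwise $\omega\otimes A^{-2}$ gives a $g^3_8$. Also $b_1\leq2s_2$, since otherwise the first equation is divisible by a fibre coordinate. So if $b_1\geq3$, then $b_1\leq4$ and $s$ is $(2,2,2)$ or $(1,2,3)$. We exhibit a $g^2_7$ in each case, using that this is a closed condition.
\begin{itemize}
\item For $s=(2,2,2)$ and $b_1=4$, the general curve has type $(4,4)$ on a quadric.
\item For $s=(2,2,2)$ and $b_1=3$, the general curve is a plane octic with four triple points, which a quadratic transformation turns into a septic.
\item For $s=(1,2,3)$ and $b_1=3$, we have $H^1(\Sym^2\mathcal F(-b_i))=0$, so $C$ is a limit of curves of the previous kind.
\item For $s=(1,2,3)$ and $b_1=4$, the section of degree $1$ lies in the first divisor and meets $C$ in a divisor $D$ of degree $2$. Then $h^0(\omega\otimes A^{-1}(-D))\geq5$, so $A(D)$ gives a $g^2_6$.
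\end{itemize}

Thus the stratum with given $s$ is the quotient of an open subset of $\Gr(2,H^0(M))$ by $\Aut\PP(\mathcal F)$, where $M=2H-2R$. The Koszul complex gives $H^1(I_C\otimes M)=0$. Hence, before taking the quotient, the $U_N$ of Lemma~\ref{independent} are open in Grassmann bundles over open subsets of $\PP(\mathcal F)^N$. As $\deg M|_C=24$, we have $a=8>m$.
\end{proof}

\subsection{Curves on rational surfaces}
Let $R$ be a nonsingular projective rational surface and $\beta$ a divisor class. Let $\mathcal S$ be the space of maps $C\to R$ from nonsingular curves of genus $h$ that are birational onto a member of $|\beta|$. The \emph{type} of such a map is the list $\mu=(\mu_1\geq\dots\geq\mu_k)$ of multiplicities of the singular points of its image, including the infinitely near ones. We write $\mathcal S_\mu$ for the locus of type $\mu$.

Let $B_k$ be the projective variety of sequences of $k$ blow-ups of $R$, with universal surface $B_{k+1}\to B_k$ and total exceptional divisors $E_i$. If $Y$ is good and maps to $B_k$, then $Y\times_{B_k}B_{k+1}$ is good, because it is obtained from $Y\times R$ by blowing up sections. Let $\Pi_\mu\to B_k$ parametrise the nonsingular connected curves of class $\beta-\sum\mu_iE_i$.

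\begin{lemma}\label{surface}
The $\mathcal S_\mu$ stratify $\mathcal S$, and $\Pi_\mu\to\mathcal S_\mu$ is proper and surjective. If
\[
a:=-K_R\cdot\beta-\textstyle\sum\mu_i>m,
\]
then $\J_m(\mathcal S_\mu)$ is good.
\end{lemma}

\begin{proof}
Consider the closed subset of $B_k\times\mathcal S$ where the total transform of the image curve minus $\sum\mu_iE_i$ is effective. At one of its points, either all successive strict transforms have multiplicities $\mu_i$, or the first multiplicity that differs is larger. In the first case we have a point of $\Pi_\mu$, and in the second the type is lexicographically greater than $\mu$. Every map of type $\mu$ lifts to $\Pi_\mu$, as multiplicities do not increase under blow-up. This proves the first sentence.

Apply Lemma~\ref{independent} over $\Pi_\mu$ to the normal bundle $M$ of $C$ in the blown-up surface $S$, which has degree $2h-2+a$. Since $H^1(\cO_S)=H^2(\cO_S)=0$, a tuple $y\in U_N$ satisfies $H^{>0}(S,I_y(C))=0$. So $U_N$ is open in a projective bundle over an open subset of the $N$th fibre power of $B_{k+1}\to B_k$, and is good.
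\end{proof}

For plane curves of degree $d$, the genus formula gives
\begin{equation}\label{plane}
a=2h-2-d(d-6)+\textstyle\sum\mu_i(\mu_i-2).
\end{equation}
In genus $7$ we also need the borderline case $a=m$. Here we exploit the fact that the plane model moves.

\begin{lemma}\label{seven}
Let $Z\subset\M_7$ be the open locus of curves all of whose nets of degree $7$ are base point free and of type $(2^8)$. Then $\J_m(Z)$ is good for $m\leq5$.
\end{lemma}

\begin{proof}
Let $\Pi\subset\Pi_{(2^8)}$ be the preimage of $Z$. The normal bundle $M=\omega^2\otimes\cO_{\PP^2}(-1)$ has degree $17$, so $\Pi$ is nonsingular of dimension $27$. The map $[\Pi/\PGL_3]\to Z$ is proper, and it is surjective by Brill--Noether theory. Its fibre over a general curve $C$ is a nonsingular projective curve $W$, on which $M$ defines a finite map to $\operatorname{Pic}^{17}(C)$.

Fix $p\geq13$ and put $N=p+5$. Let $Y$ be the quotient by $\PGL_3$ of the $N$th fibre power of the universal curve over $\Pi$. Write $Q$ for the first five points and $D$ for the sum of the others. Blowing up the $N$ points in turn on the strict transforms of the curve gives a map $Y\to[B_{8+N}/\PGL_3]$. The last strict transform has self-intersection $17-N<0$, so it is rigid and is the only effective divisor in its class. Hence this map is a locally closed embedding. Comparing tangent bundles relative to $B_8$, its normal bundle $\mathcal N$ has class
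\[
[\rho_*(M|_{Q+D})]-[\rho_*M]=[R^1\rho_*M(-Q-D)],
\]
where $\rho$ is the universal curve. Its rank is $p-6$.

Let $X=\J^p\times_Z\mathcal C^5$ and let $f\colon Y\to X$ be the proper map given by $(\cO(D),Q)$. It has relative dimension $p-6$. For $x\in P(X)$, the class $\ctop(\mathcal N)f^*x$ is algebraic by Lemma~\ref{formal}(5). Its push-forward is $cx$, where $c$ is the degree of $\ctop(\mathcal N)$ on a general fibre of $f$.

The fibre over $(C,L,Q)$ is a cover of $W\times|L|$ of degree $p!$. On it $[\mathcal N]$ is the pull-back of $\mathcal G\boxtimes\cO(-1)$, where $\mathcal G=R^1\rho_*(M\otimes L^{-1}(-Q))$. By Grothendieck--Riemann--Roch,
\[
c=\pm p!\deg\mathcal G=\pm p!\,\bigl(\vartheta+(p-6)\tau\bigr),
\]
where $\vartheta>0$ is the degree of the theta divisor on $W$ and $\tau$ is the degree of $M$ on $\{\mathrm{pt}\}\times W$. So $c\neq0$ for large $p$, and $X$ is good. We conclude by forgetting points and restricting to distinct ones.
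\end{proof}

\subsection{Curves that are linear sections}
In genus $5$ and $9$ we have to deal with linearly dependent points. We use the following duality, which is close to Jiang's formulas for Quot schemes \cite{Jia}.

\begin{lemma}\label{duality}
Let $X\subset\PP(V)$ be projective and let $e=\dim V-N\geq0$. Let $B\subset X^N$ be the locus of tuples of \emph{corank} $r$, meaning that they span a subspace of $V$ of dimension $N-r$. Let $Y\to\Gr(r,V^*)$ be the $N$th fibre power of the universal linear section of $X$. Then $T_j(B)$ is an $\s_N$-equivariant quotient of $T_{j+2re}(Y)$.
\end{lemma}

\begin{proof}
Replace $Y$ by the open subset of corank $\leq r$. The preimage $\iota\colon Y_r\hookrightarrow Y$ of $B$ is then closed, and $\rho\colon Y_r\to B$ is a bundle with fibre $\Gr(e,e+r)$. At $(y,\Lambda)\in Y$ consider the map $\phi\colon\bigoplus_i\cO(-1)_{y_i}\to\Lambda^\perp$. The locus of rank $N-r$ in the corresponding $\Hom$ bundle is regularly embedded of codimension $re$, and its preimage is $Y_r$. We obtain a refined Gysin map $\gamma\colon T_{j+2re}(Y)\to T_j(Y_r)$, and $\gamma\iota_*$ is multiplication by $\ctop(\Hom(\ker\phi,\operatorname{coker}\phi))$. On a fibre of $\rho$ this bundle is the sum of $r$ copies of the tautological subbundle, whose top Chern class has degree $\pm1$. Hence $\rho_*\gamma\iota_*\rho^*=\pm\mathrm{id}$.
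\end{proof}

Note that $Y$ is good over any orbit of a linear algebraic group preserving $X$, provided that the corresponding linear section is good.

\begin{lemma}\label{nine}
Let $Z\subset\M_9$ be the locus of curves with no $g^1_5$. Then $\J_m(Z)$ is good for $m\leq1$.
\end{lemma}

\begin{proof}
Let $X\subset\PP^{13}$ be the Lagrangian Grassmannian of $\mathbb C^6$. By Mukai's theorem \cite{Muk}, in the form given in \cite{CL789}, the stack $Z$ is the quotient by $\mathrm{PSp}_6$ of the space of nonsingular curve sections of $X$. These are canonically embedded.

It suffices to treat $m=1$. Stratify the line bundles of degree $9$ by the least degree of an effective divisor $D$ such that $L=\cO(D+(9-\deg D)q_1)$. For such a divisor $h^0(D-q_1)=0$, so $h^0(D+q_1)\leq2$. Hence the loci $U_N$ of corank $\leq1$ cover $\J_1(Z)$. Before taking the quotient, their corank strata are open in Grassmann bundles over the varieties $B$ of Lemma~\ref{duality}. So it is enough to show that there are finitely many orbits of hyperplane sections of $X$, and that all these sections are good.

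The nonsingular sections form one orbit, with stabiliser containing $\mathrm{SL}_3$ \cite{IR}. A maximal torus of $\mathrm{SL}_3$ has distinct weights on $\mathbb C^6$, hence finitely many fixed points, so these sections are cellular. For the singular sections, choose coordinates $(u:S:S':u')$ in which the big cell is $(1:S:\operatorname{adj}S:\det S)$, with $S$ a symmetric $3\times3$ matrix. Move a singular point to $(0:0:0:1)$. After translating $S$, the equation becomes $u=0$ or $\operatorname{tr}(AS)=0$, and only the rank of $A$ matters. The first equation defines a Schubert variety. The second defines the union of a hyperplane in the big cell, an affine bundle over a plane conic (where $u=0$ and $S$ has rank $1$), and the Schubert variety $\{u=0,\ S=0\}$.
\end{proof}

\begin{lemma}\label{five}
For $m\leq9$, the locus $Z\subset\M_5$ of curves with no $g^1_3$ is tame.
\end{lemma}

\begin{proof}
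These curves are the intersections of three quadrics in $X=\PP^4$, which we embed by the Veronese map. The failure of $Q+D$ to impose independent conditions on quadrics is $h^0(\omega^{-1}(Q+D))$. For $\deg D\leq5$ this is at most $2$, unless $m=9$, $\deg D=5$ and $\omega^{-1}(Q+D)=\omega(-D')$ with $D'$ effective of degree $2$. The exceptional line bundles $\cO(D)$ form a closed substack, properly covered by the divisors $D'$. So the loci $U_N$ of corank $\leq2$ cover $\J_m(Z)$.

We verify \eqref{elliptic}. Quadrics are good and form finitely many orbits, so the strata of corank $\leq1$ are good by Lemma~\ref{duality}. For corank $2$ we study $Y$ over the space of pencils. A pencil with at least four distinct eigenvalues defines either a del Pezzo surface with rational double points or a cone over a nonsingular elliptic quartic. The pencils of neither kind therefore form finitely many orbits (see \cite[Ch.~XIII]{HP} and \cite[\S8.6]{Dol}). The components of their base loci are rational surfaces or hyperplanes, so $Y$ is good over them.

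The minimal resolution of a quartic del Pezzo surface is a fivefold blow-up of $\PP^2$. The locus in $B_5$ of such blow-ups with a given set of classes of $(-2)$-curves is good. Indeed, each successive centre moves in an open subset of the previous surface, or in an open subset of a $(-1)$-curve, or is the intersection point of two $(-1)$-curves. Modulo $\PGL_3$, these loci are finite covers of the equisingular strata of the stack of quartic del Pezzo surfaces. So $Y$ is good over the del Pezzo pencils too.

The elliptic cones form a family of dimension $20$. Stratify the corresponding part of $Y$ by the set of points lying at the vertex. Each stratum has dimension at most $20+2N$ and is finitely covered by a $\PGL_5$-torsor over some $\mathcal L_{N',4}$. By Lemma~\ref{rows}, the constituents of $T(Y)$ thus have at least $10$ rows, and $T_j(Y)=0$ for $j>2(20+2N)-11$.

Finally, put $e=15-N$. The corank $2$ stratum of $U_N$ is the quotient by $\PGL_5$ of an open subset of a $\Gr(3,e+2)$-bundle over $B$. Condition \eqref{elliptic} follows from Lemmas~\ref{duality} and~\ref{formal}, because
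\[
(20+2N)-2e+3(e-1)-24=8+N.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{open}}
There is nothing to prove for $h=0$.

\emph{Genus $1$.} As $\J_{1,m}$ is open in $\mathcal E^m$, only odd classes matter. In \eqref{kunneth} these have $j=1$ and come from $\Sym^a\V\subset\mathbb S_\nu\V\otimes\bigwedge^p\V$ with $a\geq10$. So $\nu_1\geq9$, whence $\ell\geq9$ and $i\geq10$.

\emph{Genus $2$.} The even cohomology of $\Mb_{2,m+2}$ is algebraic because $m+2<20$ \cite[Theorem~3.8]{Pet2}. By the Abel map, again only odd classes matter. The hyperelliptic involution forces $j$ to be odd in \eqref{kunneth}. Pure classes extend from $\M_2$ to $\mathcal A_2$. By \cite[Theorem~2.1]{Pet1}, for odd $j$ the pure part of $H^j(\mathcal A_2,\V_{a,b})$ vanishes unless $j=3$ and $a+b$ is even. It then comes from Siegel cusp forms of weight $(a-b,b+3)$ and elliptic cusp forms of weight $a-b+2$.

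Our bound on $i$ gives $m_1\leq11$, so $a+b\leq12$. There are no Siegel cusp forms in this range, since they would give holomorphic forms on the rational variety $\overline M_{2,a+b}$ \cite{FaP,CF}. Hence $a\geq10$, and we conclude as in genus $1$.

\emph{Genus $3$.} Hyperelliptic curves of genus $h$ are double sections of $\mathbb F_{h+1}$, uniquely up to automorphisms, with $a=2h+6$. Plane quartics have $a=12$. By Lemma~\ref{surface}, the stack $\J\times_{\M_3}\mathcal C^m$ is good for $m\leq11$.

If $m\geq12$, then $i\leq13$. Consider $H^i(\mathcal C^m,\bigwedge^p\V)$ modulo the pull-backs from $\mathcal C^{m-1}$ and their products with $\psi$ classes and diagonals. As in \cite[\S3]{CLP}, this is a quotient of $H^{i-m}(\M_3,\V^{\langle m\rangle}\otimes\bigwedge^p\V)$, where $\V^{\langle m\rangle}$ denotes the traceless tensors. Only local systems $\V_\lambda$ with $|\lambda|\geq9$ occur here. They have no $H^0$, and no $H^1$ by the theorem of Johnson and Hain that $H^1(\M_3,\V_\lambda)=0$ for $\lambda\neq(1,1,1)$ \cite{Hai}. By induction on $m$, all pure classes of base degree $\leq13$ are algebraic.

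\emph{Genus $4\leq h\leq9$.} It suffices to show that $\M_h$ is tame. Indeed, for $p\leq h$ tameness gives $i+2\ell\geq h+27$. For $p>h$, multiplication by a power of the theta class maps the summand $(i,2h-p)$ equivariantly onto the summand $(i,p)$.

We remove closed tame loci one at a time. Hyperelliptic curves have $a=2h+6>m$. Trigonal curves, stratified by the Hirzebruch surface determined by a $g^1_3$, have $a=h+8>m$. Lemma~\ref{surface} applies to both. This settles $h=4$, and also $h=5$ by Lemma~\ref{five}.

For $h\geq6$ we next remove the bielliptic locus by Lemma~\ref{bielliptic}. On the remaining curves every net of degree $\leq7$ is birational onto its image. The stack of nets of a given degree is proper over $\M_h$. Stratify it by the number $s$ of base points and the type of the moving part. Treating the base points as extra markings, possibly coincident, we can apply Lemma~\ref{surface} whenever \eqref{plane} exceeds $m+s$. This disposes of the curves with a $g^2_6$ for $h=6,7$, and of those with a $g^2_7$ for $h=8,9$. In particular $h=6$ is done.

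For $h=7$, the nets of degree $7$ containing a pencil with at least three base points form a closed substack. They have a point of multiplicity $\geq3$, so $a\geq8>m$. The curves that remain are covered by Lemma~\ref{seven}.

For $h=8,9$ we use Berzolari's formula \cite[Ch.~VIII, \S4]{ACGH}: the virtual number of trisecant lines to a $g^4_d$ is $\binom{d-2}{3}-h(d-4)$. Applied to $\omega\otimes A^{-1}$, it gives $8$ when $A$ is a $g^1_4$ in genus $8$, and $21$ when $A$ is a $g^1_5$ in genus $9$. In both cases there is therefore an effective divisor $D$ of degree $3$ with
\begin{equation}\label{trisecant}
h^0(\omega\otimes A^{-1}(-D))\geq3.
\end{equation}

Let $h=8$. The remaining curves have no $g^2_7$, hence no $g^1_4$ by \eqref{trisecant}. Consider the pairs $(A,A')$ of pencils of degree $5$ with $h^0(A\otimes A')\geq4$. They form a proper family over our locus. It is surjective because a general curve has two distinct pencils. If $A\neq A'$, the pair maps $C$ birationally to a curve of type $(5,5)$ on $\mathbb F_0$. If $A=A'$, then $h^0(A^2)=4$, and $C$ maps birationally to a $5$-section of $\mathbb F_2$ disjoint from the negative section. In both cases the pair is equivalent to the map up to automorphisms of the surface. The image has arithmetic genus $16$, so $a\geq20-16>m$.

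Let $h=9$. Remove the tetragonal curves by Lemma~\ref{tetragonal}. Now consider the closed substack of nets of degree $8$ that contain a pencil with three base points. Such a net is base point free, and the degree of its map divides $5$ and $8$. So it is birational with a triple point, and $a\geq3>m$. By \eqref{trisecant} and Riemann--Roch, a curve with a $g^1_5$ has such a net inside $|A(D)|$. The curves that remain are covered by Lemma~\ref{nine}.\qed

\section{Algebraicity of the cohomology of \texorpdfstring{$\Jb_{g,n}$}{the compactified Jacobian}}\label{s:boundary}

In this section we combine Proposition~\ref{open} with the boundary stratification to prove the following.

\begin{proposition}\label{algebraic}
If $g\leq9$ and $g+n\leq10$, then $\Jb_{g,n}$ is good.
\end{proposition}

Put $\mathsf D=3g-3+n$. Using \eqref{support}, define
\[
F^iH^k(\Jb_{g,n})=\bigoplus_{k-p\geq i}H^{k-p}(\Mb_{g,n},K_p).
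\]

The strata of $\Jb_{g,n}$ are indexed by a stable graph $\Gamma$, the set $S$ of edges at which the sheaf is not locally free, and a multidegree $\mathbf d$. The graph $\Gamma\setminus S$ is connected. The stratum is $[O/\Aut(\Gamma,S,\mathbf d)]$, where $O$ is an equivariant torus torsor over $A=\prod_w\J_{g_w,n_w}$, the product over the vertices \cite[\S3.2]{PPSW}. Its pure classes are therefore pulled back from invariant pure classes on $A$.

Suppose that $\Gamma$ has $v$ vertices, $l$ loops and $e'$ other edges, $\sigma$ of the latter lying in $S$. We set
\[
c=2l+e'+\sigma+v-1.
\]
Let $\Jb_{\leq\delta}$ be the union of the strata of dimension at most $\delta$, which is closed.

\begin{lemma}\label{lift}
Let $x\in P(A)$ have base degree $j$, and let $\delta=\dim O$. The class induced by $x$ on $\Jb_{\leq\delta}\setminus\Jb_{\leq\delta-1}$ extends to a pure class on $\Jb_{\leq\delta}$ whose image in $H^*(\Jb_{g,n})$ lies in $F^{j+c}$.
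\end{lemma}

\begin{proof}
Assume first that $S=\emptyset$. Put $e=l+e'$ and $b=e'-v+1$, so that $c=2e-b$. Let $\iota\colon\prod_w\M_{g_w,n_w}\to\Mb_{g,n}$ be the gluing map, with image $\M_\Gamma$.

We claim that $\iota^*K_p$ has no cohomology in degrees greater than $b$. Near a point of $\M_\Gamma$ we have $\V=\V'\oplus\bigoplus_\epsilon\V_\epsilon$. Here each loop $\epsilon$ contributes a plane $\V_\epsilon$ on which only its own monodromy acts, and only the other edges act on $\V'$. The intersection complex of $\bigwedge^\bullet\V$ is thus an exterior product. The factor of a loop lives on a disc, so it is a sheaf. The stalk of the remaining factor is computed by a complex whose term of degree $k$ is the sum of the images of products of $k$ distinct monodromy logarithms \cite{CKS}. By the Picard--Lefschetz formula, such a product vanishes on $\bigwedge^\bullet\V'$ unless the $k$ vanishing cycles are independent. These cycles span a space of dimension $b$, which proves the claim. By duality, $\iota^!K_p$ lives in degrees $\geq2e-b$.

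Let $\widetilde O$ be a resolution of the closure of the graph of $O\to A$ in $A\times_{\Mb_{g,n}}\Jb_{g,n}$. Pulling $x$ back to $\widetilde O$ and pushing it forward extends our class to a pure class on $\pi^{-1}(\M_\Gamma)$. We may assume that $x$ comes from $H^j(\mathbb W)$, where $\mathbb W$ is the $q$th direct image of $\Q_A$. The construction is then induced by morphisms
\[
\mathbb W[-q-2e]\longrightarrow\iota^!K_p[-p],
\]
which vanish for $p>q+b$. The extended class has total degree $k=j+q+2e$, so its components satisfy $k-p\geq j+c$. Restriction from $P(\pi^{-1}(\overline{\M_\Gamma}))$ to $P(\pi^{-1}(\M_\Gamma))$ is surjective and respects \eqref{support}. This gives the required extension.

In general, the stratum is the image of a stratum of line bundles in $\Jb_{g-|S|,n+2|S|}$, whose invariant is $c-2|S|$. The map is a composite of finite maps $\Jb_{g-1,n+2}\to\Jb_{g,n}$, given by pushing sheaves forward along a partial normalisation. It remains to see that each of these sends $F^i$ to $F^{i+2}$. The Gysin map is induced by morphisms $\xi_*K_{p'}[-p'-4]\to K_p[-p]$, where $\xi$ is the gluing map of $\Mb_{g-1,n+2}$. The source and target are shifted perverse sheaves in degrees $\mathsf D+p'+3$ and $\mathsf D+p$, and the target has no subobject supported on the boundary. So the morphism vanishes unless $p\leq p'+2$, as required.
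\end{proof}

\begin{lemma}\label{count}
Let $g\leq9$ and $g+n\leq10$. Every invariant class in $P(A)$ of base degree $j\leq\mathsf D-c$ is algebraic.
\end{lemma}

\begin{proof}
Otherwise there is a vertex $w_0$, of genus $h$ and valence $m$, such that
\[
T^i(\J_{h,m})\otimes\bigotimes_{w\neq w_0}P^{i_w}(\J_{g_w,n_w}),\qquad i+\sum i_w=j,
\]
contains a nonzero vector invariant under the group $G$ generated by the flips of loops and the permutations of parallel edges outside $S$.

Clearly $h\leq9$ and $2h+m\leq2g+n\leq19$. Since $m\leq n+2l+e'$, we also have
\[
i+m\leq\mathsf D+n-(v-1)\leq26.
\]
Equality forces $(g,n)=(9,1)$ and $v=1$, and then $m$ is odd. So Proposition~\ref{open} applies. There is thus a tensor $x_0\otimes\bigotimes x_w$ with nonzero average under $G$, where $x_0$ is alternating in a set of $\ell$ half-edges and $i+2\ell\geq28$.

At most $n$ of these half-edges are markings. No two belong to the same loop, as flipping that loop would make the average vanish. So at most $l$ of them lie on loops. Suppose that $r_w$ of them lie on edges leading to $w\neq w_0$, and that $r'_w$ of those edges are outside $S$. Averaging over the permutations of these $r'_w$ edges shows that $x_w$ has nonzero antisymmetrisation in $r'_w$ indices. Hence $i_w\geq r'_w-1$ by Lemma~\ref{rows}(1). Using $e'\geq\sum r_w$ and $\sigma\geq\sum(r_w-r'_w)$, we find
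\begin{align*}
j+c&\geq i+2l+\sum_{w\neq w_0}\bigl((r'_w-1)+r_w+(r_w-r'_w)+1\bigr)\\
&\geq i+2(\ell-n)\geq28-2n.
\end{align*}
But $g+n\leq10$ says exactly that $\mathsf D\leq27-2n$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{algebraic}]
By Lemmas~\ref{lift} and~\ref{count} and induction on $\delta$, the image of $P(\Jb_{\leq\delta})$ in $H^*(\Jb_{g,n})$ lies in the span of $F^{\mathsf D+1}$ and the algebraic classes. So these span all the cohomology. Let $\alpha$ be an ample class on $\Mb_{g,n}$. By the hard Lefschetz theorem, $\alpha\colon H^{i-2}(K_p)\to H^i(K_p)$ is surjective for $i>\mathsf D$. Hence $F^{\mathsf D+1}H^k\subset\pi^*\alpha\cdot H^{k-2}$, and we conclude by induction on $k$.
\end{proof}

\section{Odd cohomology and the classification}\label{s:odd}

In this section we show that the range of Proposition~\ref{algebraic} cannot be enlarged.

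\begin{proposition}\label{odd}
If $g\geq1$ and $g+n\geq11$, then $\Jb_{g,n}$ has nonzero odd cohomology.
\end{proposition}

We need one computation in genus $1$. Let $\mathcal G$ be a universal sheaf over $\Jb_{1,2}$ and put $\zeta=c_1(\mathcal G|_{q_1})-c_1(\mathcal G|_{q_2})$. This class changes sign when the markings are exchanged.

\begin{lemma}\label{bridge}
The class $\zeta(\psi_1+\psi_2)\in H^4(\Jb_{1,2})$ is nonzero.
\end{lemma}

\begin{proof}
On $\Mb_{1,2}$ we have $\psi_1=\psi_2=\lambda+\delta$, where $\delta$ is the divisor of curves with a rational tail. Away from the single curve with two nonseparating nodes, the Abel map identifies $\Jb_{1,2}$ with the pull-back of the universal curve over $\Mb_{1,1}$. Under this identification $\zeta$ is the difference of the two sections. Each has self-intersection $-\lambda$, and they meet over $\delta$. So $\pi_*\zeta^2=-2\psi_1$ away from a point, hence everywhere. Therefore $\int\zeta^2(\psi_1+\psi_2)=-4\int\psi_1^2=-1/6$.
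\end{proof}

\begin{proof}[Proof of Proposition~\ref{odd}]
By the decomposition theorem, $H^i(\Mb_{g,n},K_p)$ is a summand of $H^i(\Mb_{g,n+1},K_p)$. So we may assume that $g+n=11$, or that $n=0$ and $g\geq12$.

Take a nonsingular curve $E$ of genus $1$ with ten special points, $n$ of which are the markings. To the other points we attach $s$ \emph{bridges}, varying in $\Mb_{1,2}$, and $t$ tails, as follows.
\begin{itemize}
\item If $g+n=11$, write $g-1=2s+t$ with $t\in\{0,1\}$. The tail, if present, varies in $\Mb_{1,1}$.
\item If $g\geq12$, take $s=4$ and $t=2$, with tails in $\Mb_{1,1}$ and $\M_{g-10,1}$.
\end{itemize}
Call the attached curves $R_1,\dots,R_{s+t}$. Let $Z$ be the product of their moduli stacks with $\M_{1,10}$, and let $G=\s_2\wr\s_s$. The bridges and the elliptic tail have log canonical degree at most $2$, while $E$ and the large tail are irreducible of larger degree. So the glued curve has only one decomposition of this combinatorial type, and $[Z/G]\to\Mb_{g,n}$ is a locally closed embedding.

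Let $Y$ parametrise a point of $Z$ together with an extension
\[
0\longrightarrow L\longrightarrow F\longrightarrow\textstyle\bigoplus_jG_j\longrightarrow0.
\]
Here $L$ is a line bundle on $E$ with $\chi(L)=1-s-t$, each $G_j$ is a stable sheaf on $R_j$ with $\chi(G_j)=1$, and each class in $\operatorname{Ext}^1(G_j,L)$ is nonzero and taken up to scalars. This group has one coordinate for each node of $E\cap R_j$, and the coordinate vanishes exactly when $F$ is not locally free there. So $Y$ is a $(\PP^1)^s$-bundle over the product $A$ of $\J_{1,10}$, $(\Jb_{1,2})^s$ and the Jacobians of the tails.

The sheaf $F$ is stable. Indeed, let $F'$ be a proper saturated subsheaf. If $L\subset F'$, then $F/F'$ is a nonzero quotient of $\bigoplus G_j$, so $\chi(F')\leq0$. Otherwise $F'$ is a sum of subsheaves of the $G_j$. These are proper because the extensions do not split, so again $\chi(F')\leq0$. Moreover $F$ determines $L$, we have $\Hom(L,G_j)=0$, and $Y$ is proper over $Z$. Hence $[Y/G]\to\Jb_{g,n}$ is a locally closed embedding. Its image has relative dimension $g$, so it is a component of the preimage of $[Z/G]$.

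We compute its normal bundle $\mathcal N$. For a node $e$ on $E$, let $\Sigma_e\subset Y$ be the locus where $F$ is not locally free at $e$. It is empty for a tail, and the two nodes of a bridge give disjoint sections of the corresponding $\PP^1$-bundle. In local coordinates on $\Jb_{g,n}$, the smoothing parameter of $e$ is $x_ey_e$ at points of $\Sigma_e$ and $x_e$ elsewhere \cite{CMKV}. We may label the coordinates so that $Y$ is cut out by the $x_e$. Therefore
\[
\ctop(\mathcal N)=\prod_e(-\psi_e-[\Sigma_e]),
\]
where $\psi_e$ is the cotangent class on the side of $R_j$. The cotangent classes on the side of $E$ do not appear, as they vanish on $\M_{1,10}$.

The cusp form of weight $12$ gives a holomorphic $11$-form on $\Mb_{1,11}$, on which $\s_{11}$ acts by the sign. By restriction to the open subset $\J^1_{1,10}$ we obtain a nonzero alternating pure class $\omega\in H^{11}(\J_{1,10})$. Let $\zeta_j$ be the class $\zeta$ of the $j$th bridge. Flipping a bridge changes the signs of both $\omega$ and $\zeta_j$, and exchanging two bridges is an even permutation. So $x=\omega\zeta_1\cdots\zeta_s$ is an odd pure class on $[Y/G]$. The push-forward of $\ctop(\mathcal N)\,x$ from $Y$ to $A$ is
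\[
\omega\otimes\bigl(\zeta(\psi_1+\psi_2)\bigr)^{\otimes s}\otimes\bigotimes_{\text{tails}}(-\psi).
\]
The class $\psi$ has positive degree on $\Mb_{1,1}$ and on the fibres of $\M_{g-10,1}\to\M_{g-10}$. Together with Lemma~\ref{bridge}, this shows that every factor is nonzero. By Lemma~\ref{formal}(5), the nonzero odd class $\ctop(\mathcal N)\,x$ is the restriction of a class on $\Jb_{g,n}$.
\end{proof}

\begin{lemma}\label{ten}
We have $h^{37,0}(\Jb_{10,0})\neq0$.
\end{lemma}

\begin{proof}
The locus of line bundles has complement of codimension $2$. On it $\pi$ is smooth, and its relative cotangent bundle is the pull-back of the Hodge bundle. So the canonical class of $\Jb_{10,0}$ is $\pi^*(14\lambda-2\sum\delta_i)$. By \cite{FP}, the closure of the locus of curves on K3 surfaces is a divisor of class $7\lambda-\delta_0-\sum_{i\geq1}b_i\delta_i$, with integers $b_i\geq1$. The Picard group of $\Mb_{10}$ is torsion-free \cite{AC}. Hence the canonical bundle has a nonzero section, and $\dim\Jb_{10,0}=37$.
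\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
Let $g\geq1$ and let $\Jb'$ be any fine compactified universal Jacobian over $\Mb_{g,n}$. The following are equivalent:
\begin{enumerate}
\item $H^*(\Jb',\Q)$ is spanned by classes of algebraic cycles;
\item $h^{p,q}(\Jb')=0$ for $p\neq q$;
\item the odd cohomology of $\Jb'$ vanishes;
\item $g\leq9$ and $g+n\leq10$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3). For the other implications, Lemma~\ref{transfer} allows us to take $\Jb'=\Jb_{g,n}$. If (4) fails, then $g+n\geq11$ or $(g,n)=(10,0)$, so (3) fails by Proposition~\ref{odd} or Lemma~\ref{ten}. Finally, (4) implies (1) by Proposition~\ref{algebraic}.
\end{proof}

\end{document}
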